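\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}

\title{An exact infallibility criterion for ergodic bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Narendra bandit algorithm with nonincreasing steps
$(\gamma_n)$ and unknown deterministic payoffs $(\eta_{\ell,n})$. For two
arms, Tarr\`es and Vandekerkhove [\textit{Ann. Appl. Probab.} \textbf{22}
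(2012) 457--476] proved that it almost surely selects the better arm $A$,
under a decay condition on the steps and provided the average payoffs
converge at rate $1/(\log n)^{1+\e}$. We replace these assumptions by a
necessary and sufficient condition. If the average advantage of $A$ over
$B$ has a positive lower limit, then the algorithm is infallible if and
only if $\sum_n\prod_{k\le n}(1-\gamma_k\eta_{B,k})=\infty$, and it fails
exactly when $A$ is played finitely often. The average payoffs need not
converge. Such a criterion was previously known for i.i.d.\ payoffs.

We also prove infallibility for any finite number of arms with payoffs in
$[0,1]$, together with a converse under an additional assumption. Finally,
under the step condition of Tarr\`es and Vandekerkhove, we show that the
critical ergodic rate is $\theta_B/(\log n\log\log n)$, where $\theta_B$ is
the mean payoff of the second best arm. The constant is optimal.
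\end{abstract}

\section{Introduction}

\subsection{General introduction}

The Narendra algorithm, which goes back to Norman \cite{N68} and to Shapiro
and Narendra \cite{SN69}, looks for the best arm of a bandit by playing at
random and reinforcing each arm that pays. Since it never forces
exploration, it may abandon the best arm for good. The purpose of this paper
is to determine when this happens, for payoffs that are fixed in advance and
have no statistical structure.

Let $\Lc$ be a finite set of at least two arms, one of which is called $A$.
Arm $\ell$ has a deterministic payoff $\eta_{\ell,n}\in[0,1]$ at time
$n\ge1$, and $(\gamma_n)_{n\ge1}$ is a deterministic sequence in $(0,1)$.
The state of the algorithm is a probability vector
$X_n=(X_n^\ell)_{\ell\in\Lc}$, and $X_0=x$ has positive entries. The arm
$U_n$ played at time $n$ and the new state satisfy
\begin{equation}\label{bandit}
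\Pb(U_n=\ell\mid\F_{n-1})=X^\ell_{n-1},\qquad
X^\ell_n=X^\ell_{n-1}+\gamma_n\eta_{U_n,n}
\bigl(\one_{\{U_n=\ell\}}-X^\ell_{n-1}\bigr),
\end{equation}
where $\F_n:=\sigma(U_1,\dots,U_n)$. The algorithm is \emph{infallible} if
$X^A_n\to1$ a.s., and \emph{fallible} if $X_n^A\to0$ with positive
probability. The classical case is $\Lc=\{A,B\}$ with payoffs in $\{0,1\}$.

For two arms with i.i.d.\ Bernoulli payoffs, Lamberton, Pag\`es and Tarr\`es
\cite{LPT04} gave a sufficient condition for fallibility and another for
infallibility. Lamberton and Pag\`es \cite[Section~2]{LP08} then found an
exact criterion for a class of steps that includes the nonincreasing ones.
Oyarzun and Ruf \cite{OR14} obtained infallibility for more general learning
rules, with several actions, for instance with steps $1/(n+1)$. In all these
works $(X^A_n)$ is a submartingale. This property is lost for deterministic
payoffs, because $A$ can be the worst arm over arbitrarily long periods. The
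deterministic problem was taken up by Tarr\`es and Vandekerkhove
\cite{TV12}, whose theorem we recall below. Laruelle and Pag\`es
\cite{LaP12} extended the convergence part of that work to other stochastic
approximation schemes. We know of no later improvement of its infallibility
part.

\subsubsection*{Step sequence conditions}
Put $\G_n:=\gamma_1+\dots+\gamma_n$. Our basic assumption is
\begin{itemize}
\item[(S1)] the steps are nonincreasing and $\G_n\to\infty$; if some payoff
lies outside $\{0,1\}$, then also $\gamma_n\to0$.
\end{itemize}
As in \cite{TV12}, (S) stands for (S1) together with
\begin{itemize}
\item[(S2)] $\gamma_n=O(\G_ne^{-\theta_B\G_n})$,
\end{itemize}
where $\theta_B$ is defined next.

\subsubsection*{Ergodic conditions}
We express that $A$ is the best arm by the gap condition
\begin{itemize}
\item[(G)] $\displaystyle\liminf_{n\to\infty}\frac1n\sum_{k=1}^n
(\eta_{A,k}-\eta_{\ell,k})>0$ for every $\ell\ne A$.
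\end{itemize}
Some statements also use
\begin{itemize}
\item[(E)] for every $\ell\in\Lc$, $\frac1n\sum_{k=1}^n\eta_{\ell,k}$ has a
limit $\theta_\ell$.
\end{itemize}
Under (E), $B$ denotes an arm other than $A$ with
$\theta_B=\max_{\ell\ne A}\theta_\ell$, so that (G) reads
$\theta_A>\theta_B$. We then set
$R_n:=\max_\ell|\sum_{k=1}^n(\eta_{\ell,k}-\theta_\ell)|$. The rate
assumption of \cite{TV12} is
\begin{itemize}
\item[(E2)] $R_n=o(n/(\log n)^{1+\e})$ for some $\e>0$.
\end{itemize}

The main result of \cite{TV12}, Theorem~3 there, is that in the classical
case (S), (E2) and $0<\theta_B<\theta_A<1$ imply infallibility. To state our
results, let
\[
\Pi^\ell_n:=\prod_{k=1}^n(1-\gamma_k\eta_{\ell,k}),\qquad
\Pi^*_n:=\min_{\ell\ne A}\Pi^\ell_n,\qquad r_n:=\frac{\Pi^A_n}{\Pi^*_n}.
\]

\begin{Theorem}\label{thm:two}
Let $\Lc=\{A,B\}$, and assume \textup{(S1)} and \textup{(G)}.
\begin{itemize}
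\item[\textup{(a)}] Almost surely, either $A$ is played finitely often and
$X_n^A\to0$, or $A$ is played infinitely often and $X^A_n\to1$. In the
second case $(1-X_n^A)/r_n$ has a finite limit.
\item[\textup{(b)}] The algorithm is infallible if
$\sum_n\Pi^B_n=\infty$, and fallible otherwise.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:many}
Let $\Lc$ be any finite set of arms, and assume \textup{(S1)} and
\textup{(G)}.
\begin{itemize}
\item[\textup{(a)}] If $\sum_n\Pi^*_n=\infty$, then the algorithm is
infallible, and $1-X^A_n=O(r_n)$ a.s.
\item[\textup{(b)}] Assume also \textup{(E)}, and that either
$\G_n=O(\log n)$ or $B$ is the only arm with mean $\theta_B$. If
$\sum_n\Pi^*_n<\infty$, then the algorithm is fallible.
\end{itemize}
\end{Theorem}

The fallibility half of Theorem \ref{thm:two}(b) is elementary and known
\cite{LPT04,TV12}. As long as a single arm $\ell\ne A$ has been played, we
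have $X_n^A\le1-X^\ell_n=(1-x^\ell)\Pi_n^\ell$. That arm is therefore played
forever with probability $\prod_{n\ge0}(1-(1-x^\ell)\Pi^\ell_n)$, so that
\begin{equation}\label{fall}
\sum_n\Pi^\ell_n<\infty\ \text{ for some }\ell\neq A
\quad\Longrightarrow\quad\text{the algorithm is fallible.}
\end{equation}
Theorem \ref{thm:two} shows that for two arms there is no other way to fail.
When $\theta_A\neq\theta_B$, it also removes the rate assumption from the
convergence result \cite[Theorem~2]{TV12}.

Except for critical steps, the series can be decided from the Ces\`aro
limits alone.

\begin{Corollary}\label{cor:cesaro}
Assume \textup{(S1)}, \textup{(E)} and $\theta_A>\theta_B>0$, and let
$\lambda:=\liminf_n\G_n/\log n\in[0,\infty]$. For any number of arms, the
algorithm is infallible if $\lambda<1/\theta_B$ and fallible if
$\lambda>1/\theta_B$.
\end{Corollary}

Condition (S) allows $\lambda=1/\theta_B$, and there a rate is really
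needed. The next theorem identifies it. Part (a) contains
\cite[Theorem~3]{TV12}, and part (b) shows in particular that the latter is
false with $\e=0$.

\begin{Theorem}\label{thm:rate}
\textup{(a)} Assume \textup{(S)}, \textup{(E)} and $\theta_A>\theta_B>0$.
For any number of arms, the algorithm is infallible if, for all $\ell\ne A$
and all large $n$,
\begin{equation}\label{rate}
\sum_{k=1}^n(\eta_{\ell,k}-\theta_B)\le\frac{\theta_B\,n}{\log n\log\log n}.
\end{equation}

\textup{(b)} Let $0<\theta_B<\theta_A\le1$ and $c>\theta_B$. There are steps
satisfying \textup{(S)} and two $\{0,1\}$-valued payoff sequences, with
means $\theta_A$, $\theta_B$ and $R_n\sim cn/(\log n\log\log n)$, for which
the algorithm is fallible.
\end{Theorem}

\begin{Remark}
Random payoffs that are generated independently of the player's draws are
covered by conditioning on them. For i.i.d.\ payoffs and nonincreasing
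steps, Theorem \ref{thm:two} gives back the criterion of \cite{LP08}. By
Birkhoff's theorem, our results apply to all stationary ergodic payoffs with
a unique best mean, with no mixing assumption. Note also that
$\gamma_n=1/(n+1)$ gives $\Pi^*_n\ge1/(n+1)$. This choice is thus infallible
under (G) alone.
\end{Remark}

\begin{Remark}
Two arms that are harmless separately can trap the algorithm together. Take
$\gamma_n=2/(n+2)$, $\eta_{A,n}=1$, and
\[
f_1(t)=\sqrt t\,\sin^2(\log t),\qquad f_2(t)=\sqrt t\,\cos^2(\log t),\qquad
\pi_i(n)=n^{-1}e^{-f_i(\log n)}.
\]
For large $n$, define the payoffs of arms $B_1$, $B_2$ by
$1-\gamma_n\eta_{B_i,n}=\pi_i(n)/\pi_i(n-1)$. They tend to $1/2$, since
$f_i'\to0$. Each $\Pi^{B_i}_n$ is nonincreasing, of order $\pi_i(n)$, and
not $o(1/n)$, so it is not summable. Hence $A$ wins a.s.\ against either arm
alone. But $\Pi^*_n=O(n^{-1}e^{-\sqrt{\log n}/2})$ is summable, so the
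three-armed algorithm is fallible by Theorem \ref{thm:many}(b).
\end{Remark}

\begin{Remark}
Monotonicity cannot simply be deleted from (S1). Let
$\eta_{B,n}=1-\eta_{A,n}=\one_{\{3\mid n\}}$, and let $\gamma_n=1/(n+1)$ if
$3\mid n$ and $\gamma_n=2^{-n}$ otherwise. Then (G) holds and
$\sum\Pi^B_n=\infty$. However, the same process is obtained with steps
$1/(n+1)$ and payoffs $(n+1)\gamma_n\eta_{\ell,n}$, whose means are $0$ for
$A$ and $1/3$ for $B$. By Theorem \ref{thm:two}, $X^B_n\to1$ a.s. A
sufficient condition that applies to arbitrary steps is given in Proposition
\ref{prop:test}.
\end{Remark}

\subsubsection*{Notation}
We write $a_{\ell,n}:=\gamma_n\eta_{\ell,n}\in[0,1)$ and
$\Delta u_n:=u_n-u_{n-1}$. Constants $C$ are positive and finite, and their
value varies. We use two classical facts. L\'evy's zero--one law states that
$\Pb(H\mid\F_n)\to\one_H$ a.s.\ for $H\in\sigma(U_1,U_2,\dots)$. The
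conditional Borel--Cantelli lemma states that, for a nonnegative, uniformly
bounded, adapted sequence $(\xi_n)$, the series $\sum\xi_n$ and
$\sum\Eb(\xi_n\mid\F_{n-1})$ a.s.\ converge or diverge together. In
particular,
\begin{equation}\label{bc}
\{A\text{ is played finitely often}\}
=\Bigl\{\sum_nX^A_n<\infty\Bigr\}\subseteq\{X^A_n\to0\}\qquad\text{a.s.}
\end{equation}

\subsection{Sketch of the proofs of Theorems \ref{thm:two} and
\ref{thm:many}}\label{sec:sketch}

In \cite{TV12} the algorithm is compared with its mean differential
equation, and the ergodic rate controls the error. We do not average the
payoffs. We absorb them instead into one exact martingale for each arm. Let
\[
S_n:=\prod_{k=1}^n\frac1{1-a_{U_k,k}},\qquad Y^\ell_n:=S_nX^\ell_n,\qquad
W^\ell_n:=\Pi^\ell_nY^\ell_n.
\]
One may view $Y_n^\ell$ as the mass of colour $\ell$ in an urn of total mass
$S_n$, following \cite{LPT04}. Then $W^\ell_n$ is this mass divided by its
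mean growth, as for a branching process in a varying environment.

\begin{Proposition}\label{prop:mart}
Each $(W^\ell_n)_{n\ge0}$ is a positive martingale, and
\begin{equation}\label{dW}
\Delta W^\ell_n=a_{\ell,n}\Pi^\ell_{n-1}S_{n-1}
\bigl(\one_{\{U_n=\ell\}}-X^\ell_{n-1}\bigr).
\end{equation}
\end{Proposition}

\begin{proof}
Multiplying the recursion in \eqref{bandit} by $S_n$ gives
\begin{equation}\label{urn}
Y^\ell_n=Y^\ell_{n-1}+a_{\ell,n}S_n\one_{\{U_n=\ell\}}.
\end{equation}
On $\{U_n=\ell\}$ we have $\Pi^\ell_nS_n=\Pi^\ell_{n-1}S_{n-1}$. Hence
\begin{equation}\label{recW}
W^\ell_n=(1-a_{\ell,n})W^\ell_{n-1}
+a_{\ell,n}\Pi^\ell_{n-1}S_{n-1}\one_{\{U_n=\ell\}},
\end{equation}
which is \eqref{dW}. Integrability is clear, since $\F_n$ is finite.
\end{proof}

Thus $W_n^\ell$ converges a.s.\ to a finite limit $W^\ell_\infty$. Define
\[
K^\ell_n:=\sum_{j\ne\ell}W^j_n,\qquad
v^\ell_n:=\sum_{k>n}a_{\ell,k}^2\max_{j\ne\ell}
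\frac{\Pi^\ell_{k-1}}{\Pi^j_{k-1}}.
\]
For $\ell=A$ we omit the arm from $a_n$, $W_n$, $K_n$ and $v_n$, so that
$v_n=\sum_{k>n}a_k^2r_{k-1}$. We have
\begin{equation}\label{odds}
\frac{1-X^A_n}{X^A_n}=\sum_{j\ne A}\frac{W^j_n}{W_n}\,
\frac{\Pi^A_n}{\Pi^j_n}\le r_n\frac{K_n}{W_n},
\end{equation}
with equality for two arms. Once we know that $r_n\to0$, it is therefore
enough to prove that $W_\infty>0$. The next two statements address this
question for arbitrary steps and payoffs.

\begin{Lemma}\label{lem:second}
If $v^\ell_n<\infty$, then
\[
\Pb(W^\ell_\infty>0\mid\F_n)\ge\frac{W^\ell_n}{W^\ell_n+K^\ell_nv^\ell_n}.
\]
\end{Lemma}

\begin{Proposition}\label{prop:test}
Assume that $0<v_n<\infty$ for all $n\geq 0$, and that
\begin{equation}\label{test}
\sum_{n\ge1}\frac{a_n\Pi^A_{n-1}}{a_nr_{n-1}+v_n}=\infty.
\end{equation}
Then, almost surely, $\limsup_nW_n/v_n=\infty$ and $W_\infty>0$.
\end{Proposition}

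They are proved in Sections \ref{sec:second} and \ref{sec:test}. The plan of
combining a lower bound on the trajectory (the ``brake phenomenon'' of
\cite{TV12}) with a conditional second moment estimate comes from
\cite{LPT04}. Our proof of the lower bound is closer to the study of
$X^A_n/\gamma_n$ in \cite{LP08}.

The $n$th term of \eqref{test} is comparable to $\Pi^*_{n-1}$ when $a_n>0$
and $v_n=O(a_nr_{n-1})$. Without an ergodic rate, this bound can fail badly
just before a long bad period of $A$. We only use it at the ladder times,
after which $A$ never falls behind. Condition (G) provides a set of such
times of positive lower density, and this suffices because $(\Pi^*_n)$ is
monotone.

\begin{Lemma}\label{lem:ladder}
Assume \textup{(S1)} and \textup{(G)}. Then $r_n\to0$, and $0<v_n<\infty$
for all $n\ge0$. Moreover, there are $\delta\in(0,1)$, an integer $n_0$ and
a set $\Gc$ of positive integers such that:
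\begin{itemize}
\item[\textup{(i)}] for $n\ge n_0$ and every nonnegative nonincreasing
sequence $(q_k)_{k>n}$,
\[
\delta\sum_{k>n}q_k\le\sum_{k>n,\ k\in\Gc}q_k+nq_{n+1};
\]
\item[\textup{(ii)}] for $n\in\Gc$, $a_n>0$ and
$v_n\le\delta^{-2}a_nr_{n-1}$.
\end{itemize}
\end{Lemma}

Lemma \ref{lem:ladder} is proved in Section \ref{sec:ladder}. Infallibility
follows directly from these statements.

\begin{proof}[Proof of Theorems \ref{thm:many}\textup{(a)} and
\ref{thm:two}\textup{(b)}]
By Lemma \ref{lem:ladder}(ii), the series in \eqref{test} is at least
$(1+\delta^{-2})^{-1}\sum_{n\in\Gc}\Pi^*_{n-1}$. If $\sum\Pi^*_n=\infty$,
this is infinite by Lemma \ref{lem:ladder}(i). Proposition \ref{prop:test}
gives $W_\infty>0$ a.s., and \eqref{odds} gives $1-X^A_n=O(r_n)$, where
$r_n\to0$. This proves Theorem \ref{thm:many}(a). With \eqref{fall}, it also
proves Theorem \ref{thm:two}(b).
\end{proof}

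Corollary \ref{cor:cesaro} and Theorem \ref{thm:rate} then reduce to
deterministic computations, carried out in Section \ref{sec:det}. For
Theorem \ref{thm:two}(a) we show in Section \ref{sec:two} that each play of
$A$ at a ladder time gives a fixed chance of success, and that $A$ cannot be
played infinitely often while avoiding these times. For Theorem
\ref{thm:many}(b) we compare the algorithm, in Section \ref{sec:many}, with
the one that uses only the second best arms.

\section{Abel transforms}

\subsection{Preliminary estimates}

\begin{Lemma}\label{lem:abel}
Let $(q_k)_{k>n}$ be nonnegative and nonincreasing, and let $M\ge0$. If
$s_m:=\sum_{k=n+1}^mu_k\ge-M$ for all $m>n$, then
$\sum_{k=n+1}^mq_ku_k\ge-Mq_{n+1}$ for all $m>n$.
\end{Lemma}

\begin{proof}
The sum equals $\sum_{k=n+1}^{m-1}(q_k-q_{k+1})s_k+q_ms_m$.
\end{proof}

Assume (S1). In order to turn products into sums, set
\[
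\hat\gamma_n:=-\log(1-\gamma_n),\qquad
\hat\G_n:=\sum_{k=1}^n\hat\gamma_k,\qquad
\hat\eta_{\ell,n}:=\frac{-\log(1-\gamma_n\eta_{\ell,n})}{\hat\gamma_n}.
\]
Then $(\hat\gamma_n)$ is nonincreasing and
$\log\Pi^\ell_n=-\sum_{k\le n}\hat\gamma_k\hat\eta_{\ell,k}$. The function
$-\log(1-t)$ is convex and lies between $t$ and $t/(1-t)$, so
\[
(1-\gamma_n)\eta_{\ell,n}\le\hat\eta_{\ell,n}\le\eta_{\ell,n}.
\]
Also, $\hat\eta_{\ell,n}=\eta_{\ell,n}$ if $\eta_{\ell,n}\in\{0,1\}$. Thus
(S1) implies $\hat\eta_{\ell,n}-\eta_{\ell,n}\to0$, and each of (G) and (E)
carries over from $\eta$ to $\hat\eta$.

Under (E), apply Lemma \ref{lem:abel} with $q_k=\hat\gamma_k$ and
$u_k=\e\pm(\hat\eta_{\ell,k}-\theta_\ell)$, for arbitrary $\e>0$. This
yields
\begin{equation}\label{logPi}
\log\Pi^\ell_n=-(\theta_\ell+o(1))\hat\G_n,\qquad\ell\in\Lc.
\end{equation}
Here $\hat\G_n\ge\G_n$, and $\hat\G_n\sim\G_n$ if $\gamma_n\to0$.

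\subsection{Proof of Lemma \ref{lem:ladder}}\label{sec:ladder}

We first merge the competitors of $A$ into a single one. Let
\[
L^\ell_n:=\log\frac{\Pi^\ell_n}{\Pi^A_n}
=\sum_{k=1}^n\hat\gamma_k(\hat\eta_{A,k}-\hat\eta_{\ell,k}),\qquad
L_n:=\min_{\ell\ne A}L^\ell_n=-\log r_n,\qquad
d_n:=\frac{\Delta L_n}{\hat\gamma_n}.
\]
Since $(\Pi^*_n)$ is nonincreasing, $d_n\le\hat\eta_{A,n}\le\eta_{A,n}\le1$.
Fix $n$, choose $\ell\ne A$ with $L^\ell_n=L_n$, and put
$g_k:=L^\ell_k-L_k\ge0$. As $g_0=g_n=0$,
\[
\sum_{k=1}^n(\hat\eta_{A,k}-\hat\eta_{\ell,k}-d_k)
=\sum_{k=1}^n\frac{\Delta g_k}{\hat\gamma_k}
=\sum_{k=1}^{n-1}g_k\Bigl(\frac1{\hat\gamma_k}
-\frac1{\hat\gamma_{k+1}}\Bigr)\le0.
\]
(This is a weighted form of a fact familiar in online learning: following
the leader does not beat the best fixed action.) By (G), there are therefore
$\delta\in(0,1)$ and $n_0$ such that
\[
D_n:=\sum_{k=1}^n(d_k-\delta)\ge\delta n\qquad\text{for all }n\ge n_0.
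\]

Next we count the ladder times, by the argument behind the rising sun lemma
and Pliss's lemma \cite{P72}. Let
\[
\mu_n:=\min_{m\ge n}D_m,\qquad\Gc:=\{n\ge1: D_{n-1}\le\mu_n\}.
\]
We have $\mu_{n-1}=\min(D_{n-1},\mu_n)$. Hence $\Delta\mu_n=0$ if
$n\notin\Gc$, while $\Delta\mu_n\le\Delta D_n\le1$ if $n\in\Gc$. Since
$\mu_0\le D_0=0$, we get $|\Gc\cap[1,m]|\ge\mu_m\ge\delta m$ for $m\ge n_0$.
Consequently, for $m>n\ge n_0$,
\[
\sum_{k=n+1}^m\bigl(\one_{\{k\in\Gc\}}-\delta\bigr)
\ge\delta m-n-\delta(m-n)\ge-n,
\]
and (i) follows from Lemma \ref{lem:abel}.

Now let $n\in\Gc$, so that $\sum_{k=n}^m(d_k-\delta)\ge0$ for all $m\ge n$.
The case $m=n$ gives $\eta_{A,n}\ge d_n\ge\delta$, that is,
$a_n\ge\delta\gamma_n$. Lemma \ref{lem:abel} with $M=0$ gives
$L_m-L_{n-1}\ge\delta\sum_{k=n}^m\hat\gamma_k$, whence
\[
r_m\le r_{n-1}\prod_{k=n}^m(1-\gamma_k)^\delta
\le r_{n-1}\prod_{k=n}^m(1-\delta\gamma_k).
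\]
In particular $r_m\to0$. Using $a_k^2\le\gamma_n\gamma_k$ for $k\ge n$, and
then telescoping, we obtain
\[
v_n\le v_{n-1}\le\gamma_nr_{n-1}\sum_{k\ge n}\gamma_k
\prod_{i=n}^{k-1}(1-\delta\gamma_i)
\le\frac{\gamma_nr_{n-1}}\delta\le\frac{a_nr_{n-1}}{\delta^2}.
\]
This proves (ii), and shows that every $v_m$ is finite. Every $v_m$ is
positive because $\Gc$ is infinite and $a_n>0$ on $\Gc$. \qed

\section{Deterministic estimates on the series}\label{sec:det}

\subsection{Proof of Corollary \ref{cor:cesaro}}

If $\lambda<1/\theta_B$, then $\gamma_n\to0$, since otherwise $\G_n$ would
grow linearly. By \eqref{logPi}, $\Pi^*_n=e^{-(\theta_B+o(1))\G_n}$, which
exceeds $1/n$ infinitely often. A nonincreasing summable sequence is
$o(1/n)$, so $\sum\Pi^*_n=\infty$ and Theorem \ref{thm:many}(a) applies.

If $\lambda>1/\theta_B$, then \eqref{logPi} gives $\Pi^B_n=O(n^{-1-\e})$ for
some $\e>0$, and \eqref{fall} applies. \qed

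\subsection{Proof of Theorem \ref{thm:rate}}

We need a slightly more precise form of \cite[Lemma~1]{TV12}.

\begin{Lemma}\label{lem:steps}
If \textup{(S)} holds with $\theta_B>0$, then
$e^{\theta_B\G_n}=O(n\log n)$ and $\sum\gamma_n^2<\infty$.
\end{Lemma}

\begin{proof}
By (S2), $e^{\theta_B\G_k}-e^{\theta_B\G_{k-1}}\le
\theta_B\gamma_ke^{\theta_B\G_k}\le C\G_k$. Summing gives
$e^{\theta_B\G_n}\le1+Cn\G_n$. The right-hand side is at most
$Cne^{\theta_B\G_n/2}$, so $\G_n=O(\log n)$, and the first claim follows.
The second follows from $\gamma_n\le\G_n/n$.
\end{proof}

Let $\psi_k:=1/(\log k\log\log k)$ for $k\ge16$ and $\psi_k:=\psi_{16}$ for
$k<16$. Let $h_k:=k^{-1}(1+1/\log(k+1))$. Both sequences are nonincreasing,
and
\begin{equation}\label{sums}
\sum_{k=1}^nh_k=\log n+\log\log n+O(1),\qquad
\sum_{k=1}^nh_k\psi_k=\log\log\log n+O(1).
\end{equation}

(a) Let $\ell\ne A$. By \eqref{rate} and $n\psi_n\le\sum_{k\le n}\psi_k$,
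the partial sums of $\theta_B(1+\psi_k)-\eta_{\ell,k}$ are bounded below. By
Lemma \ref{lem:steps}, so are those of $h_k-\theta_B\gamma_k$. We apply
Lemma \ref{lem:abel} twice, with weights $\gamma_k$ and then $1+\psi_k$:
\[
\sum_{k=1}^n\gamma_k\eta_{\ell,k}
\le\sum_{k=1}^n\theta_B\gamma_k(1+\psi_k)+C
\le\sum_{k=1}^nh_k(1+\psi_k)+C.
\]
Since $\sum\gamma_k^2<\infty$, it follows from \eqref{sums} that
$\Pi^*_n\ge1/(Cn\log n\log\log n)$ for large $n$. Hence
$\sum\Pi_n^*=\infty$, and Theorem \ref{thm:many}(a) applies.

(b) Take $\gamma_n:=\min(1/2,h_n/\theta_B)$. By \eqref{sums}, both
$\gamma_n$ and $\G_ne^{-\theta_B\G_n}$ are of exact order $1/n$, so (S)
holds. Let $p_k:=\min(1,\theta_B+c\psi_k)$ and
\[
\eta_{A,n}:=\lfloor n\theta_A\rfloor-\lfloor(n-1)\theta_A\rfloor,\qquad
\eta_{B,n}:=\Bigl\lfloor\sum_{k\le n}p_k\Bigr\rfloor
-\Bigl\lfloor\sum_{k<n}p_k\Bigr\rfloor.
\]
These payoffs lie in $\{0,1\}$, and
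$R_n=c\sum_{k\le n}\psi_k+O(1)\sim cn\psi_n$. The partial sums of
$\eta_{B,k}-p_k$ are at least $-1$, and
$\gamma_kp_k=h_k(1+c\psi_k/\theta_B)$ for large $k$. Lemma \ref{lem:abel}
and \eqref{sums} give, for large $n$,
\[
\Pi^B_n\le\exp\Bigl(-\sum_{k=1}^n\gamma_k\eta_{B,k}\Bigr)
\le\frac C{n\log n\,(\log\log n)^{c/\theta_B}}.
\]
This is summable since $c>\theta_B$, and \eqref{fall} applies. \qed

\section{Proofs of Theorems \ref{thm:two} and \ref{thm:many}}

\subsection{Second moment bound: Proof of Lemma \ref{lem:second}}
\label{sec:second}

By \eqref{dW}, for $j\ne\ell$,
\[
\Eb(\Delta W^\ell_k\,\Delta W^j_k\mid\F_{k-1})
=-a_{\ell,k}a_{j,k}W^\ell_{k-1}W^j_{k-1}\le0.
\]
Hence $(W^\ell_kK^\ell_k)_{k\geq0}$ is a supermartingale. Again by
\eqref{dW},
\begin{align*}
\Eb\bigl((\Delta W^\ell_k)^2\mid\F_{k-1}\bigr)
&=a_{\ell,k}^2(\Pi^\ell_{k-1}S_{k-1})^2X^\ell_{k-1}
\sum_{j\ne\ell}X^j_{k-1}\\
&=a_{\ell,k}^2W^\ell_{k-1}\sum_{j\ne\ell}W^j_{k-1}
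\frac{\Pi^\ell_{k-1}}{\Pi^j_{k-1}}
\le W^\ell_{k-1}K^\ell_{k-1}\,a_{\ell,k}^2
\max_{j\ne\ell}\frac{\Pi^\ell_{k-1}}{\Pi^j_{k-1}}.
\end{align*}
Condition on $\F_n$ and sum over $k>n$. We find that $W^\ell$ is bounded in
$L^2$, and that
\[
\Eb(W^\ell_\infty\mid\F_n)=W^\ell_n,\qquad
\Eb\bigl((W^\ell_\infty)^2\mid\F_n\bigr)
\le(W^\ell_n)^2+W^\ell_nK^\ell_nv^\ell_n.
\]
The lemma now follows from the Cauchy--Schwarz inequality
\[
\Eb(W^\ell_\infty\mid\F_n)^2\le\Pb(W^\ell_\infty>0\mid\F_n)\,
\Eb\bigl((W^\ell_\infty)^2\mid\F_n\bigr).\tag*{\qedsymbol}
\]

\subsection{Brake phenomenon: Proof of Proposition \ref{prop:test}}
\label{sec:test}

We remove from $W_n$ the contribution of the initial mass, which then acts
as a source of immigration. Let $N_n:=W_n-x^A\Pi^A_n$. By \eqref{recW},
\begin{equation}\label{recN}
N_0=0,\qquad N_n=(1-a_n)N_{n-1}+a_n\Pi^A_{n-1}S_{n-1}\one_{\{U_n=A\}}.
\end{equation}
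Thus $0\le N_n\le W_n$. Since $W$ is a martingale,
\begin{equation}\label{drift}
\Eb(\Delta N_n\mid\F_{n-1})=x^Aa_n\Pi^A_{n-1}.
\end{equation}
Define
\[
w_n:=v_n+a_nr_{n-1},\qquad Q_n:=\sum_{k=1}^n\frac{\Delta N_k}{w_k},\qquad
\zeta_n:=\frac{W_n}{v_n}+K_n.
\]
From $v_{n-1}=v_n+a_n^2r_{n-1}$ we get $v_n\le v_{n-1}\le w_n$ and
\[
\frac{N_n}{v_n}-\frac{N_{n-1}}{v_{n-1}}-\frac{\Delta N_n}{w_n}
=\frac{a_nr_{n-1}}{w_n}
\Bigl(\frac{N_n}{v_n}-\frac{(1-a_n)N_{n-1}}{v_{n-1}}\Bigr).
\]
The right-hand side is nonnegative by \eqref{recN}. Summing, we obtain
$Q_n\le N_n/v_n\le\zeta_n$ for all $n\ge0$.

Next, $S_{n-1}=\sum_jY^j_{n-1}$ implies
$\Pi^A_{n-1}S_{n-1}\le W_{n-1}+r_{n-1}K_{n-1}$. By \eqref{recN},
\[
\Delta Q_n\le\frac{a_nW_{n-1}+a_nr_{n-1}K_{n-1}}{w_n}\le\zeta_{n-1}.
\]
Together, the two bounds give $Q_n\le2\zeta_{n-1}$ for $n\ge1$.

Fix $M>0$ and let $T:=\inf\{n\ge0:\zeta_n>M\}$. Then $Q_{n\wedge T}\le2M$,
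so that, by \eqref{drift},
\[
2M\ge\Eb(Q_{n\wedge T})
=x^A\sum_{k=1}^n\Pb(T\ge k)\frac{a_k\Pi^A_{k-1}}{w_k}
\ge x^A\,\Pb(T=\infty)\sum_{k=1}^n\frac{a_k\Pi^A_{k-1}}{w_k}.
\]
Assumption \eqref{test} forces $T<\infty$ a.s. Since $M$ is arbitrary,
$(\zeta_n)$ is a.s.\ unbounded. The sequence $(K_n)$ converges a.s., and so
$\limsup W_n/v_n=\infty$ a.s. Lemma \ref{lem:second} then gives
$\limsup\Pb(W_\infty>0\mid\F_n)=1$ a.s., and $W_\infty>0$ a.s.\ by L\'evy's
zero--one law. \qed

\begin{Remark}
Proposition \ref{prop:test} also covers the nonmonotone steps of
\cite{LPT04}. Consider two arms with i.i.d.\ Bernoulli payoffs and
$0<\theta_B<\theta_A$, and assume only (S2) and $\G_n\to\infty$. Then
$\sum\gamma_n^2<\infty$ (see \cite{LPT04}), so $\Pi^\ell_n$ is a.s.\ of
exact order $e^{-\theta_\ell\G_n}$. By (S2), both $a_nr_{n-1}$ and $v_n$ are
$O(\G_ne^{-\theta_A\G_n})$. The series \eqref{test} thus dominates a
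multiple of $\sum\gamma_n\eta_{A,n}/\G_n$, which diverges a.s.
\end{Remark}

\subsection{Conclusion of the proof of Theorem \ref{thm:two}}
\label{sec:two}

It remains to prove (a). Let $I$ be the event that $A$ is played infinitely
often. On $\{W_\infty>0\}$, the equality in \eqref{odds} and $r_n\to0$ show
that $X^A_n\to1$ and that $(1-X^A_n)/r_n\to W^B_\infty/W_\infty$. By
\eqref{bc}, $I$ occurs a.s.\ on this event. In view of \eqref{bc}, we only
have to show that
\begin{equation}\label{goal}
\Pb(I\cap\{W_\infty=0\})=0.
\end{equation}
Take $\delta$, $n_0$ and $\Gc$ from Lemma \ref{lem:ladder}, and let
\[
H_m:=\{U_k\ne A\text{ for all }k\in\Gc\text{ with }k>m\}.
\]

Suppose that $n\in\Gc$ and $U_n=A$. By \eqref{recW},
\[
W_n\ge a_n\Pi^A_{n-1}S_{n-1},\qquad
K_n=W^B_n\le W^B_{n-1}\le\Pi^B_{n-1}S_{n-1}.
\]
Hence $W_n/K_n\ge a_nr_{n-1}\ge\delta^2v_n$, and Lemma \ref{lem:second}
gives $\Pb(W_\infty>0\mid\F_n)\ge\delta^2/(1+\delta^2)$. On
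$\{W_\infty=0\}$ this conditional probability tends to $0$ a.s. Therefore
\begin{equation}\label{incl}
\{W_\infty=0\}\subseteq\bigcup_mH_m\qquad\text{a.s.}
\end{equation}

Fix $m$. We show that $\Pb(I\cap H_m)=0$. By the conditional
Borel--Cantelli lemma, $\sum_{k\in\Gc}X^A_{k-1}<\infty$ a.s.\ on $H_m$. By
Lemma \ref{lem:ladder}(i), $\sum_{k\in\Gc}1/k=\infty$. It follows that
\begin{equation}\label{liminf}
\liminf_{n\to\infty}nX^A_n=0\qquad\text{a.s.\ on }H_m.
\end{equation}
For $n\ge\max(m,n_0)$, let $\tau_n:=\inf\{k>n:U_k=A\}$ and, for $k>n$,
\[
q_k:=\Pb(\tau_n=k\mid\F_n)
=\Eb\bigl(\one_{\{\tau_n\ge k\}}X^A_{k-1}\mid\F_n\bigr).
\]
On $\{\tau_n>k\}$ we have $X^A_k\le X^A_{k-1}$. Hence $(q_k)_{k>n}$ is
nonincreasing, with $q_{n+1}=X^A_n$. Lemma \ref{lem:ladder}(i) yields
\[
\delta\,\Pb(I\mid\F_n)\le\delta\,\Pb(\tau_n<\infty\mid\F_n)
\le\Pb(\tau_n\in\Gc\mid\F_n)+nX^A_n\le\Pb(H_m^c\mid\F_n)+nX^A_n.
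\]
By L\'evy's zero--one law,
$\delta\one_I\le\one_{H_m^c}+\liminf_nnX^A_n$ a.s. By \eqref{liminf}, the
right-hand side vanishes a.s.\ on $H_m$. Thus $\Pb(I\cap H_m)=0$, and
\eqref{goal} follows from \eqref{incl}. \qed

\subsection{Conclusion of the proof of Theorem \ref{thm:many}}
\label{sec:many}

It remains to prove (b). Let $J:=\{\ell\ne A:\theta_\ell=\theta_B\}$. By
\eqref{logPi}, $\Pi^*_n=\min_{\ell\in J}\Pi^\ell_n$ for large $n$.

Consider the auxiliary algorithm that has only the arms of $J$, uses the
same steps and payoffs, and starts at a time $m$ from the uniform vector on
$J$. We mark its law and its variables with a tilde. Thus, for $n\ge m$ and
$\ell\in J$,
\[
\tilde S_n=\prod_{k=m+1}^n\frac1{1-a_{U_k,k}},\qquad
\tilde Y^\ell_n=\tilde S_n\tilde X^\ell_n,\qquad
\tilde W^\ell_n=\frac{\Pi^\ell_n}{\Pi^\ell_m}\tilde Y^\ell_n.
\]
We claim that $m$ can be chosen so that the event
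$H:=\{\tilde W^\ell_\infty>0\text{ for all }\ell\in J\}$ has positive
$\tilde\Pb$-probability. If $J=\{B\}$, this is clear, as
$\tilde W^B_n=1$ for all $n\geq m$. Otherwise $\G_n=O(\log n)$ by
assumption. Then $\gamma_n=O((\log n)/n)$, and \eqref{logPi} gives
$\Pi^\ell_n/\Pi^j_n\le n^{1/4}$ for all $j,\ell\in J$ and all large $n$. For
large $m$, Lemma \ref{lem:second}, applied to the auxiliary algorithm at its
starting time, gives
\[
\tilde\Pb(\tilde W^\ell_\infty=0)
\le|J|\sum_{k>m}\gamma_k^2\max_{j\in J}
\frac{\Pi^\ell_{k-1}\Pi^j_m}{\Pi^j_{k-1}\Pi^\ell_m}
\le|J|\sum_{k>m}\gamma_k^2\sqrt k.
\]
The last sum tends to $0$ as $m\to\infty$, which proves the claim. Fix such
an $m$. Since $\tilde S_n\ge\tilde Y^\ell_n$ for every $\ell\in J$, we have
$1/\tilde S_n=O(\Pi^*_n)$ on $H$. Hence
\begin{equation}\label{sumS}
\sum_{n\ge m}1/\tilde S_n<\infty\qquad\text{on }H.
\end{equation}

We return to the original algorithm. Let $y$ be a value that $X_m$ takes
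with positive probability; its entries are positive. Run both algorithms
from time $m$, the original one from $y$, along the same sequence of plays
in $J$. By \eqref{urn}, $\tilde S_nX^\ell_n$ and $\tilde Y^\ell_n$ have the
same increments, so
\[
\frac{X^\ell_n}{\tilde X^\ell_n}
=1+\frac{y^\ell-1/|J|}{\tilde Y^\ell_n}>0,\qquad\ell\in J.
\]
Summing over all such sequences of plays, we obtain
\[
\Pb(U_{m+1},\dots,U_n\in J\mid X_m=y)=\tilde\Eb(\Lambda_n),\qquad
\Lambda_n:=\prod_{k=m+1}^n
\Bigl(1+\frac{y^{U_k}-1/|J|}{\tilde Y^{U_k}_{k-1}}\Bigr).
\]
The variables $1/\tilde Y^{U_k}_{k-1}$ are bounded by $|J|$. Under
$\tilde\Pb$, their conditional expectations given the past are
$\sum_{\ell\in J}\tilde X^\ell_{k-1}/\tilde Y^\ell_{k-1}
=|J|/\tilde S_{k-1}$. By \eqref{sumS} and the conditional Borel--Cantelli
lemma, they are summable a.s.\ on $H$. All the factors of $\Lambda_n$ are
positive, so $\Lambda_n$ has a positive limit a.s.\ on $H$. By Fatou's
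lemma,
\[
\Pb(U_k\in J\text{ for all }k>m\mid X_m=y)
\ge\tilde\Eb\Bigl(\liminf_{n\to\infty}\Lambda_n\Bigr)>0.
\]
Thus $A$ is played finitely often with positive probability, and the
algorithm is fallible by \eqref{bc}. \qed

\begin{thebibliography}{9}

\bibitem{LP08}
\textsc{Lamberton, D.} and \textsc{Pag\`es, G.} (2008).
How fast is the bandit? \textit{Stoch. Anal. Appl.} \textbf{26} 603--623.

\bibitem{LPT04}
\textsc{Lamberton, D.}, \textsc{Pag\`es, G.} and \textsc{Tarr\`es, P.}
(2004). When can the two-armed bandit algorithm be trusted?
\textit{Ann. Appl. Probab.} \textbf{14} 1424--1454.

\bibitem{LaP12}
\textsc{Laruelle, S.} and \textsc{Pag\`es, G.} (2012).
Stochastic approximation with averaging innovation applied to finance.
\textit{Monte Carlo Methods Appl.} \textbf{18} 1--51.

\bibitem{N68}
\textsc{Norman, M. F.} (1968). On the linear model with two absorbing
barriers. \textit{J. Math. Psych.} \textbf{5} 225--241.

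\bibitem{OR14}
\textsc{Oyarzun, C.} and \textsc{Ruf, J.} (2014).
Convergence in models with bounded expected relative hazard rates.
\textit{J. Econom. Theory} \textbf{154} 229--244.

\bibitem{P72}
\textsc{Pliss, V. A.} (1972). On a conjecture of Smale.
\textit{Differ. Uravn.} \textbf{8} 268--282.

\bibitem{SN69}
\textsc{Shapiro, I. J.} and \textsc{Narendra, K. S.} (1969).
Use of stochastic automata for parameter self-optimization with multimodal
performance criteria. \textit{IEEE Trans. Syst. Sci. Cybern.} \textbf{5}
352--360.

\bibitem{TV12}
\textsc{Tarr\`es, P.} and \textsc{Vandekerkhove, P.} (2012).
On ergodic two-armed bandits. \textit{Ann. Appl. Probab.} \textbf{22}
457--476.

\end{thebibliography}

\end{document}
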